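# G-estimation for Probabilities and Quantiles: Optimal Structural Nested Distribution Models

Claude

*Autonomous unpublished manuscript*

## Abstract

A dynamic treatment regime chooses each treatment in light of a patient's record to date. When the goal is a large mean response, g-estimation finds the best regime from a model for treatment effects alone. Linn, Laber and Stefanski asked whether this can be done for threshold-exceedance probabilities and quantiles. We show that it can, for any finite number of stages and treatments. A single pseudo-outcome, computed from the data and a system of quantile-to-quantile effect maps, has as its $\tau$th quantile the best $\tau$th quantile attainable by any regime, for every $\tau$. The maps determine an optimal regime for every threshold and quantile, and they are variation independent of the rest of the data law. We estimate them by linear programs that are doubly robust at each stage. One fit attains the minimax regret rate for all thresholds and quantile levels in a compact range, under linear or Hölder effect models. Under linear effects and a margin condition, every method that first categorizes the outcome is polynomially slower.

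## 1. Introduction

Care for a chronic condition involves a series of treatment choices, each informed by the response to earlier ones. A dynamic treatment regime specifies these choices in advance as functions of the patient's history. Regimes are usually ranked by their mean outcome. In many studies, however, the clinical aim is a probability of remission, a median, or a lower quantile.

Direct-search methods address such aims by maximizing an estimate of the criterion over a class of regimes. Wang et al. (2018) developed this approach for quantiles and obtained cube-root asymptotics for the fitted rule. Xia, Zhang and Kong (2025) use a succession of classification problems, with a regret rate that approaches $n^{-1/3}$. Lei and Qu (2026) allow several treatments and risk constraints, and their guarantees cover two stages.

Regression-based methods instead model the data and solve a dynamic program. Linn, Laber and Stefanski (2014) introduced such methods for probabilities and quantiles and proved consistency for two stages and binary treatments. They require models for the outcome regression, the error distribution, and a bivariate conditional distribution of interim quantities.

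For the mean there is a third option. The g-estimators of Murphy (2003) and Robins (2004) need only a correct model for treatment effects when the data come from a randomized trial. In their Discussion, Linn et al. pose as an open question whether structural nested distribution models (SNDMs; Robins, 2000; Vansteelandt and Joffe, 2014) give a comparable method for probabilities and quantiles.

The difficulty is to decide what happens after the treatment whose effect is being modeled. A classical SNDM follows it by a reference treatment, and its parameters do not determine the optimal regime. For the mean, one follows it by the optimal regime. Here the optimal regime changes with the threshold, and the threshold relevant to a quantile is unknown.

We resolve the question by comparing *envelopes*: distributions that record, at each threshold, the best that any later regime can do. In general no regime produces the envelope, but a transformation of the observed outcome does (Theorem 2.1). This leads to a convex, doubly robust g-estimator with finite-sample guarantees at any horizon (Theorem 2.4) and matching lower bounds (Theorem 2.5). In a trial with linear effects and the usual margin condition, its regret is of order $n^{-1}$. In the same model, no method based on a dichotomized outcome can improve on $n^{-2/3}$ (Theorem 2.6). We also obtain root-$n$ confidence sets for the optimal quantile when treatments may be tied (Corollary 2.7).

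Several ingredients have antecedents.

- Bellman equations for optimal quantiles appear in Li, Zhong and Brandeau (2022) and Hau et al. (2024). The latter propagate the envelope by drawing a new uniform rank at each stage, which requires the full conditional distributions. We retain the patient's own rank, so that only the effect maps are needed.
- Characterizing an SNDM by conditional independence, and reparametrizing the data law accordingly, is due to Robins; see also Lok et al. (2004).
- At a single stage our effect map is the conditional quantile comparator, for which Givens et al. (2024, 2026) give doubly robust estimators, including an M-estimator.
- The margin analysis follows Audibert and Tsybakov (2007). The mixture in our lower bound follows Robins et al. (2009) and Balakrishnan, Kennedy and Wasserman (2023).

## 2. Generalized G-estimation

We observe $n$ independent copies of $(X_1,A_1,\dots,X_T,A_T,Y)\sim P$. The covariates $X_t$ lie in standard Borel spaces, $A_t\in\{0,\dots,K-1\}$, and larger values of $Y\in\mathbb R$ are preferred. The histories are $H_1=X_1$ and $H_{t+1}=(H_t,A_t,X_{t+1})$. We assume (C1) consistency, (C2) sequential ignorability, and (C3) positivity:
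$$p_t(a\mid h)=P(A_t=a\mid H_t=h)\ge\kappa>0.$$

A regime $\pi$ may be randomized and may use the whole history. By the g-formula (Robins, 1986), its law $P^\pi$ is obtained from $P$ by replacing each $p_t$ with $\pi_t$. Write $F^\pi(y)=P^\pi(Y\le y)$, and let $q^\pi(\tau)$ be the $\tau$th quantile of $F^\pi$.

Call a distribution function *regular* if it is continuous and strictly increasing on $\mathbb R$. We assume that $F_T(y\mid h,a)=P(Y\le y\mid H_T=h,A_T=a)$ is regular, and define
$$
G_t(y\mid h)=\min_aF_t(y\mid h,a),\qquad 
F_{t-1}(y\mid h,a)=E\{G_t(y\mid H_t)\mid H_{t-1}=h,A_{t-1}=a\}, \tag{1}
$$
ending with $G_0(y)=E\,G_1(y\mid H_1)$. Minima and mixtures preserve regularity. Put $q(\tau)=G_0^{-1}(\tau)$. The *optimal blips* are
$$
\gamma_t(y,h,a)=F_t^{-1}\{F_t(y\mid h,a)\mid h,0\}, \tag{2}
$$
and an *optimal SNDM* is a model for these maps.

A *blip system* $g$ is any measurable family of increasing homeomorphisms $g_t(\cdot,h,a)$ of $\mathbb R$ with $g_t(y,h,0)=y$. Inverses refer to the first argument. A blip system defines pseudo-outcomes and regimes by
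$$
U^g_{T+1}=Y,\qquad 
U^g_t=\max_a g_t^{-1}\{g_t(U^g_{t+1},H_t,A_t),H_t,a\},\qquad
\pi^{g,y}_t(h)=\arg\min_a g_t(y,h,a). \tag{3}
$$
Ties go to the smallest index. Each step removes the effect of the treatment received and then applies the treatment that is best at the patient's rank. When $g=\gamma$ we drop the superscript $g$ and write $U=U_1$. All proofs are in Section 4.

**Theorem 2.1 (Representation).**

**(a)** *The optimal blips satisfy $U\perp A_t\mid H_t$ for every $t$. Up to null sets, no other blip system has this property.*

**(b)** *$U$ has distribution function $G_0$ under $P$ and under every regime. For every $y$ and every $\tau\in(0,1)$,*
$$P(U>y)=\max_\pi P^\pi(Y>y),\qquad q(\tau)=\max_\pi q^\pi(\tau).$$
*The maxima are attained by $\pi^y$ and $\pi^{q(\tau)}$, respectively.*

**(c)** *Let $g$ be any blip system. Let $Q$ be any law of $(U,H_T,A_T)$ that satisfies (C3) and $U\perp A_t\mid H_t$ for all $t$, and under which the conditional distribution function of $U$ given $(H_T,A_T)$ is regular. Define $Y$ by $U_1^g=U$. Then the resulting data law has optimal blips $g$. Every data law satisfying our assumptions arises from exactly one pair $(g,Q)$, up to null sets.*

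By (c), blip models at different stages cannot contradict one another or a model for $Q$. No rank preservation of potential outcomes is assumed.

If all blips are shifts, $U$ is $Y$ plus the sum of Murphy's (2003) regrets. In the model $Y=m(H_2)+A_2c(H_2)+\epsilon$ of Linn et al., with treatments coded $\pm1$, one finds $U_2=m(H_2)+|c(H_2)|+\epsilon$.

The next result explains the choice of scale in (2). Regard a treatment effect as a map $\Gamma$ from the outcome law in one arm to the law in the reference arm. We would like it to be compatible with every baseline law and to be expressible through moment equations.

**Proposition 2.2.** *Let $\Gamma$ be a bijection of the set of all laws on $\mathbb R$ that preserves stochastic order. Suppose there is a collection of pairs $(f_1,f_0)$ of bounded Borel functions such that $\mu_0=\Gamma\mu_1$ if and only if $\int f_1\,d\mu_1=\int f_0\,d\mu_0$ for every pair. Then $\Gamma$ is the push-forward by an increasing homeomorphism of $\mathbb R$.*

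### 2.1 Threshold G-estimation

Fix a stage $t$, an arm $a\ne0$ and a threshold $y$. Let $\hat p_j=\hat p_t(j\mid H_t)$ and $\hat F=\hat F_t(y\mid H_t,a)$ be pilot estimates, and define
$$
\xi(s;u)=1_{A_t=0}\,\hat p_a\,(1_{u\le s}-\hat F)-1_{A_t=a}\,\hat p_0\,(1_{u\le y}-\hat F). \tag{4}
$$
The proof of Theorem 2.1 shows that $F_t$ is the conditional distribution function of $U_{t+1}$. Writing $p_j=p_t(j\mid h)$ and $\gamma=\gamma_t(y,h,a)$, we obtain from (2)
$$
\begin{aligned}
E\{\xi(s;U_{t+1})\mid H_t=h\}
={}&p_0\hat p_a\{F_t(s\mid h,0)-F_t(\gamma\mid h,0)\}\\
&+(p_0\hat p_a-p_a\hat p_0)\{F_t(y\mid h,a)-\hat F\}.
\end{aligned}\tag{5}
$$
If either pilot is correct, the unique root is $s=\gamma$. Both terms of (4) are centered at the same $\hat F$, which does not involve $s$. Hence $\xi$ is nondecreasing in $s$ in every sample, and it is the derivative of a convex loss.

To cover global and local fits together, we choose at each stage finitely many sets of histories, called *windows*. Each history $h$ is measurably assigned a window $N(h)$ containing it. Each window $N$ carries features $\phi_N:N\to[-1,1]^k$.

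Let $\mathcal Y_t$ be an equally spaced grid on $[-L_t,L_t]$, including the endpoints, with mesh at most $n^{-1/2}$. The constants $L_t$ and $B_t$ used below are specified in (9). Split the sample into folds $\mathcal D_0,\dots,\mathcal D_T$ of size $\lfloor n/(T+1)\rfloor$.

**TG-estimation algorithm.** Set $\hat U_{T+1}=Y$. For $t=T,\dots,1$:

**TG.1** Obtain pilots $\hat p_t\in[\kappa,1]$ and, for $a\neq0$, $\hat F_t(y\mid h,a)\in[0,1]$ nondecreasing in $y$. They may depend on an auxiliary sample and on $\mathcal D_{t+1},\dots,\mathcal D_T$.

**TG.2** For each window $N$, arm $a\ne0$ and $y\in\mathcal Y_t$, let $\hat\theta$ be the least-norm minimizer over $[-B_t,B_t]^k$ of
$$
\sum_{\mathcal D_t}1_{H_t\in N}\Big[1_{A_t=0}\,\hat p_a\{(s_\theta-\hat U_{t+1})_+-s_\theta\hat F\}
-1_{A_t=a}\,\hat p_0\,(1_{\hat U_{t+1}\le y}-\hat F)\,s_\theta\Big], \tag{6}
$$
where $s_\theta=y+\phi_N(H_t)^\top\theta$. Put $\tilde\gamma_t(y,h,a)=y+\phi_{N}(h)^\top\hat\theta$ with $N=N(h)$.

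**TG.3** On the grid, set
$$\hat\gamma_t(y,h,a)=\max_{y'\in\mathcal Y_t,\ y'\le y}\tilde\gamma_t(y',h,a)+(y+L_t)/n.$$
Interpolate linearly, extend with slope one, and put $\hat\gamma_t(y,h,0)=y$.

**TG.4** Compute $\hat U_t$ from (3) with $g=\hat\gamma$.

The estimated regime for threshold $\lambda$ is $\hat\pi^\lambda=\pi^{\hat\gamma,\lambda}$.

**Remark 2.3.** Minimizing (6) is a linear program of the kind used in quantile regression. No inverse-probability weights appear. In a trial one may take $\hat p_t=p_t$ and $\hat F_t=0$, so that nothing other than the blips is modeled.

### 2.2 Quantile G-estimation

By Theorem 2.1(b), the optimal quantiles are ordinary quantiles of $U$. No search over regimes and no refitting is needed.

**QG-estimation algorithm.**

**QG.1** Run TG.1–TG.4 and compute $\hat U_1$ on $\mathcal D_0$.

**QG.2** Let $\hat q(\tau)$ be its empirical $\tau$th quantile, truncated to the interval $[-M_0,M_0]$ of Section 2.4.

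**QG.3** Return $\hat\pi^{\hat q(\tau)}$.

### 2.3 Working models for $\gamma_t$

Let $W_t=w_t(H_t)\in\mathbb R^d$, $d\ge1$, be a vector of effect modifiers. We do not assume that $W_t$ is Markov or that it controls confounding.

**Linear Model.** Here $W_t\in[-1,1]^d$, $\phi(w)=(1,w^\top)^\top$, $E\{\phi(W_t)\phi(W_t)^\top\}\succeq\kappa I$, and
$$\gamma_t(y,h,a)=y+\phi\{w_t(h)\}^\top\psi_{t,a}(y).$$
No parametric form is imposed on $\psi_{t,a}(\cdot)$, so the optimal rule can change with the threshold. Set $r_n=n^{-1/2}$.

**Hölder Model.** Here $\gamma_t(y,h,a)-y$ is a function of $w_t(h)$ whose $\beta$-Hölder norm on $\mathbb R^d$ is at most $\Lambda(1+|y|)$. The density of $W_t$ lies in $[\kappa,1/\kappa]$ on its support $S_t\subset[0,1]^d$. Every ball of radius $u\le1$ centered in $S_t$ meets $S_t$ in volume at least $\kappa u^d$. Set $r_n=n^{-\beta/(2\beta+d)}$.

### 2.4 Theoretical results

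We use the following assumptions.

**A1.** There are a positive continuous function $\underline f$ and a bounded integrable function $\overline f$ such that each $F_T(\cdot\mid h,a)$ has a density between $\underline f$ and $\overline f$.

**A2.** For each $t$ and almost every $h$, the window $N=N(h)$ satisfies $P(H_t\in N)\ge m$ and $E(\phi_N\phi_N^\top\mid H_t\in N)\succeq\kappa I$. For each $a$ and $|y|\le L_t$, some $\theta$ satisfies
$$|\gamma_t(y,\cdot,a)-y-\phi_N^\top\theta|\le b\le1$$
almost everywhere on $N$.

**A3** (margin condition at $y$, with exponent $\alpha\ge0$). Let $\Delta_t(y,h,a)=\gamma_t(y,h,a)-\min_{a'}\gamma_t(y,h,a')$. For all $t$, $a$ and $u>0$,
$$P\{0<\Delta_t(y,H_t,a)\le u\}\le C_0u^\alpha.$$

Assumption A1 requires no moments and no smoothness in the history. Assumption A3 permits exact ties and always holds with $\alpha=0$.

Let $\mathcal F$ be the set of distribution functions with densities between $\underline f$ and $\overline f$. Fix $\tau_0\in(0,1/2)$. Choose $M_0$ so that $[-M_0,M_0]$ contains the $\tau_0$th and $(1-\tau_0)$th quantiles of every member of $\mathcal F$. Below, $|\lambda|\le M_0$ and $\tau\in[\tau_0,1-\tau_0]$. The regrets of a regime are
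$$R^{\rm thr}_\lambda(\pi)=F^\pi(\lambda)-G_0(\lambda),\qquad R^{\rm qu}_\tau(\pi)=q(\tau)-q^\pi(\tau).$$
We write $\hat R$ for either $R^{\rm thr}_\lambda(\hat\pi^\lambda)$ or $R^{\rm qu}_\tau(\hat\pi^{\hat q(\tau)})$. The *target threshold* is $\lambda$ in the first case and $q(\tau)$ in the second.

The pilots enter only through
$$
\varepsilon_t=\max_{N,\ a\ne0,\ y\in\mathcal Y_t}
E\big\{\|(\hat p_t-p_t)(\cdot\mid H_t)\|_1\,|(\hat F_t-F_t)(y\mid H_t,a)|\ \big|\ H_t\in N\big\},
$$
where $N$ ranges over the windows in A2. Throughout, $E$ integrates over a new trajectory with fitted functions held fixed. The symbols $\mathbb E$ and $\|\cdot\|_\nu$ denote expectation and $L^\nu$ norm over the training data.

**Theorem 2.4 (Accuracy of g-estimation).** *Assume A1–A2, fix $\nu\ge2$, and put*
$$r=b+(nm)^{-1/2}+\max_t\|\varepsilon_t\|_\nu.$$
*The following hold with $C$ depending only on $T,K,k,\kappa,\underline f,\overline f,M_0,\nu$ and the constants in A3.*

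**(a)** *For each $t$ and almost every $h$,*
$$\Big\|\max_a\sup_{|y|\le M_0}|(\hat\gamma_t-\gamma_t)(y,h,a)|\Big\|_\nu\le Cr,
\qquad \Big\|\sup_\tau|\hat q(\tau)-q(\tau)|\Big\|_\nu\le Cr.$$

**(b)** *$\mathbb E\sup\hat R\le Cr$, where the supremum is over $\lambda$ or $\tau$. For a fixed law and target, $\mathbb E\hat R=o(r)$ as $r\to0$.*

**(c)** *If A3 holds at the target threshold and $\nu>1+\alpha$, then $\mathbb E\hat R\le Cr^{1+\alpha}$. If, in addition, each stage has one window and A3 holds throughout $[-M_0,M_0]$, then $\mathbb E\sup\hat R\le Cr^{1+\alpha}$.*

Only products of errors from the same stage appear. It therefore suffices that one pilot be correct at each stage, and which one may vary with the stage.

For the minimax results, let $X_t=(W_t,V_t)$, where $V_t\in[0,1]$ is a further covariate. Fix a working model, deterministic pilots and $\varepsilon\in[0,1]$. Let $\mathcal P(\varepsilon)$ contain the laws that satisfy the working model, (C3), A1, A3 at every $y$, and
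$$\sup_h\|(\hat p_t-p_t)(\cdot\mid h)\|_1\ \sup_{y,h,a\ne0}|(\hat F_t-F_t)(y\mid h,a)|\le\varepsilon\quad\text{for all }t.$$
In lower bounds the fixed constants must be loose enough: $\underline f$ and $\overline f$ are a small and a large multiple of the logistic density, $\kappa$ is small, and $\Lambda,C_0$ are large.

**Theorem 2.5 (Minimax regret).** *Fix $T\ge1$, $K\ge2$ and $\alpha\ge0$. In the Hölder model, suppose $\alpha\beta\le d$. For every choice of pilots, g-estimation with the windows of Section 4.3 satisfies*
$$\sup_{P\in\mathcal P(\varepsilon)}\mathbb E\hat R\le C(r_n+\varepsilon)^{1+\alpha}.$$
*There are pilots for which every estimated regime $\check\pi$ satisfies*
$$\sup_{P\in\mathcal P(\varepsilon)}\mathbb E R(\check\pi)\ge c(r_n+\varepsilon)^{1+\alpha},$$
*where $R$ is any of the regrets $R^{\rm thr}_\lambda$ or $R^{\rm qu}_\tau$. The positive constants $c,C$ do not depend on $n,\varepsilon,\lambda,\tau$. For $\varepsilon=0$, the lower bound holds among trials with known, constant randomization probabilities.*

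A threshold probability is the mean of $1_{Y>\lambda}$, so it is tempting to retain only this indicator. Doing so changes the rate.

**Theorem 2.6 (Cost of categorization).** *In the linear model with known, constant randomization probabilities, fix finitely many cut points, which may include $\lambda$. Suppose $\check\pi$ uses $Y$ only through the interval into which it falls. Then, for either regret and all large $n$,*
$$\sup_{P\in\mathcal P(0)}\mathbb ER(\check\pi)\ge c\,n^{-(1+\alpha)/(2+\alpha)}.$$

This is the familiar rate for direct search under a margin condition (Kitagawa and Tetenov, 2018). For $\alpha>0$ it is polynomially slower than the rate $n^{-(1+\alpha)/2}$ of g-estimation.

For inference we evaluate the fitted regime on new patients, as Luedtke and van der Laan (2016) do for the mean. With $n_1\asymp n$ further trajectories, put
$$Z_i(y)=(1_{Y_i\le y}-\tau)\prod_t\frac{1\{A_{ti}=\hat\pi_t^{\hat q(\tau)}(H_{ti})\}}{p_t(A_{ti}\mid H_{ti})},
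\qquad
\mathcal C=\Big\{y:\Big|\sum_iZ_i(y)\Big|\le z\Big(\sum_iZ_i(y)^2\Big)^{1/2}\Big\}.$$

**Corollary 2.7.** *Suppose the $p_t$ are known and used as pilots. At every law satisfying A1 and the linear model, the probability that $q(\tau)\in\mathcal C$ tends to $\Pr\{|N(0,1)|\le z\}$, and $\mathcal C$ has diameter $O_p(n^{-1/2})$. Neither a margin condition nor uniqueness of the optimal regime is required.*

## 3. Discussion

Optimal SNDMs play the role for probabilities and quantiles that optimal structural nested mean models play for the mean. Their parameters determine the optimal decisions, are unconstrained by the remaining parts of the data law, and can be estimated without modeling those parts in a trial. The regret exponents are those of plug-in classification, although one fit serves a continuum of criteria over several stages. The gain over direct search comes from the blip model, which direct search does not assume.

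The results have limits. The rates are sharp in $n$ and $\varepsilon$ for fixed $T$, but our constants may grow rapidly with $T$. The estimator uses the smoothness $\beta$ and truncation constants of the model class. The outcome must be continuous, and the coverage in Corollary 2.7 is pointwise in the law. We have not studied semiparametric efficiency or numerical performance.

## 4. Supplementary Materials

### 4.1 Proofs of Theorem 2.1 and Proposition 2.2

For a blip system $g$, the map $\min_ag_t(\cdot,h,a)$ is an increasing homeomorphism with inverse $\max_ag_t^{-1}(\cdot,h,a)$. Hence
$$
\{U^g_t\le y\}=\{U^g_{t+1}\le\rho^g_t(y,H_t,A_t)\},\qquad
\rho^g_t(y,h,a)=g_t^{-1}\{\min_{a'}g_t(y,h,a'),h,a\}. \tag{7}
$$
We have $\rho^g_t(y,h,a)\le y$, with equality when $a=\pi_t^{g,y}(h)$. For $g=\gamma$, equation (2) gives
$$
F_t\{\rho_t(y,h,a)\mid h,a\}=F_t\{\min_{a'}\gamma_t(y,h,a')\mid h,0\}=G_t(y\mid h). \tag{8}
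$$

We claim that $U_{t+1}$ has conditional distribution function $F_t$ given $(H_t,A_t)$, under $P$ and under every $P^\pi$. This holds for $t=T$. If it holds at $t$, then (7)–(8) show that $U_t$ has conditional distribution function $G_t(\cdot\mid H_t)$ given $(H_t,A_t)$. Averaging as in (1) gives the claim at $t-1$. In particular, $U_t\perp A_t\mid H_t$ and $U\sim G_0$.

*(a)* For any $g$, the variable $U_1^g$ is obtained from $U^g_t$, and hence from $g_t(U^g_{t+1},H_t,A_t)$, by an increasing homeomorphism that depends only on $H_t$. Taking $g=\gamma$ proves $U\perp A_t\mid H_t$.

Conversely, suppose $g$ has the independence property and agrees with $\gamma$ at all stages after $t$. Then $g_t(U_{t+1},H_t,A_t)\perp A_t\mid H_t$. By positivity and continuity,
$$F_t\{g_t^{-1}(z,h,a)\mid h,a\}=F_t(z\mid h,0)$$
for almost every $h$ and all $a,z$. Thus $g_t=\gamma_t$, and backward induction gives uniqueness.

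*(b)* Equation (3) gives $Y\le U$, so $F^\pi\ge G_0$ for every $\pi$. Under $\pi^y$, equation (7) gives $\{U\le y\}=\{Y\le y\}$, so $F^{\pi^y}(y)=G_0(y)$. Each $F^\pi$ is regular. Taking $y=q(\tau)$ shows that $q^\pi(\tau)\le q(\tau)$, with equality for $\pi^{q(\tau)}$.

*(c)* Given $(H_T,A_T)$, the map $Y\mapsto U_1^g$ is an increasing homeomorphism. So $Y$ is well defined and its conditional distribution function is regular. Uniqueness in (a) shows that its optimal blips are $g$. Conversely, (a) supplies the pair $(g,Q)$ for any data law and shows that it is unique. ∎

*Proof of Proposition 2.2.* The graph of $\Gamma$ is convex, so $\Gamma$ and its inverse are affine. They therefore permute the extreme points, which are the point masses. Thus $\Gamma\delta_y=\delta_{g(y)}$ for a bijection $g$. Order preservation makes $g$ increasing, hence a homeomorphism. Applying the moment equations to point masses gives $f_1=f_0\circ g$ for every pair. The push-forward of any $\mu_1$ by $g$ then satisfies all the equations, so it equals $\Gamma\mu_1$. ∎

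### 4.2 Proof of Theorem 2.4

**Preliminaries.** A distribution function lies in $\mathcal F$ exactly when its increment over each interval lies between the integrals of $\underline f$ and $\overline f$ over that interval. Minima and mixtures preserve this property. Hence all $F_t$, $G_t$ and $F^\pi$ belong to $\mathcal F$.

Call $F^{-1}\circ G$, with $F,G\in\mathcal F$, a *comparison map*. On $[-M,M]$, the values of $G$ are uniformly bounded away from 0 and 1 because $\underline f>0$. Since $\overline f$ is integrable, there is $M^+\ge M$ such that every comparison map sends $[-M,M]$ into $[-M^+,M^+]$. The density bounds then place its difference quotients on $[-M,M]$ between two positive constants. Both $\gamma_t$ and, by (8), $\rho_t$ are comparison maps.

Starting from $M_0$, define
$$
L_t=M_{t-1}^++1,\qquad B_t=(L_t+L_t^++1)/\sqrt\kappa,\qquad M_t=L_t+kB_t. \tag{9}
$$
A coefficient $\theta^*$ supplied by A2 satisfies
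$$\kappa|\theta^*|^2\le E\{(\phi_N^\top\theta^*)^2\mid H_t\in N\}\le(L_t+L_t^++1)^2,$$
so it is feasible in (6). Every feasible $\theta$ has $|s_\theta|\le M_t$.

Let $\tilde F_t(\cdot\mid h,a)$ be the conditional distribution function of $\hat U_{t+1}$ for a new trajectory. Put
$$e_t(h)=\max_a\sup_{|y|\le L_t}|(\hat\gamma_t-\gamma_t)(y,h,a)|,\qquad
\eta_t(h)=\max_a\sup_{|s|\le M_t}|(\tilde F_t-F_t)(s\mid h,a)|.$$
Then $\eta_T=0$. Define also $\eta_0=\sup_{|s|\le M_0}|P(\hat U_1\le s)-G_0(s)|$. All errors and regrets are bounded by constants, so we may assume $nm\ge1$ and $n\ge T+1$.

**Step 1: the error at one stage.** Fix a window $N$ as in A2, write $\phi=\phi_N$, and condition on the auxiliary sample and the later folds. Let $\mathbb P_t$ be the empirical measure of $\mathcal D_t$, and set
$$D_N=P(H_t\in N)^{-1}\max_{a,y}\sup_\theta\big|(\mathbb P_t-P)\{1_N\,\phi\,\xi(s_\theta;\hat U_{t+1})\}\big|.$$

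The indicators in $\xi$ are indicators of half-spaces in $(\hat U_{t+1},\phi)$. The functions $\hat F_t(y\mid\cdot,a)$ are totally ordered in $y$, so they form a VC-subgraph class. Each coordinate of the class defining $D_N$ therefore has envelope $1_N$ and a uniform entropy integral bounded in terms of $k$.

For such a class, Theorem 2.14.1 of van der Vaart and Wellner (1996) bounds the $L^\nu$ norm of the supremum of $|\mathbb P_t-P|$ by $Cn^{-1/2}\|(\mathbb P_t1_N)^{1/2}\|_\nu$. Since $nP(H_t\in N)\ge1$, binomial moment bounds give
$$\|D_N\|_\nu\le C(nm)^{-1/2}. \tag{10}$$

Fix $a$ and $y\in\mathcal Y_t$. Let $v=\hat\theta-\theta^*$ and $s_u=y+\phi^\top(\theta^*+uv)$. The summand of (6) has right derivative $\xi$ in $s_\theta$, so minimality gives
$$\int_0^1\mathbb P_t\{1_N\,\xi(s_u;\hat U_{t+1})\,\phi^\top v\}\,du\le0. \tag{11}$$
We bound the population version of the integrand using (5) and four facts:

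- Replacing $U_{t+1}$ by $\hat U_{t+1}$ changes (5) by at most $2\eta_t(h)$.
- The last term of (5) has mean absolute value at most $\varepsilon_t$ on $N$.
- $|F_t(s_0\mid h,0)-F_t(\gamma\mid h,0)|\le Cb$.
- $\{F_t(s_u\mid h,0)-F_t(s_0\mid h,0)\}\phi^\top v\ge cu(\phi^\top v)^2$, because $\underline f$ is bounded below on $[-M_t,M_t]$.

Together with $p_0\hat p_a\ge\kappa^2$ and A2, inequality (11) yields
$$c|v|^2\le C|v|\big[b+\varepsilon_t+D_N+E\{\eta_t(H_t)\mid H_t\in N\}\big].$$
The running maximum in TG.3 does not increase the maximal error on the grid, because $\gamma_t$ is increasing. The added slope and the interpolation cost $O(n^{-1/2})$. Thus, for almost every $h$ and with $N=N(h)$,
$$e_t(h)\le C\big[b+n^{-1/2}+\varepsilon_t+D_N+E\{\eta_t(H_t)\mid H_t\in N\}\big]. \tag{12}$$

**Step 2: passage to the preceding stage.** Fix $|y|\le M_{t-1}$, $h$ and $a$. Write $\rho=\rho_t(y,h,a)$ and $\hat\rho=\rho_t^{\hat\gamma}(y,h,a)$. Then $|\rho|\le L_t-1$.

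Let $c_t>0$ bound the difference quotients of $\gamma_t$ on $[-L_t,L_t]$ from below, and put $x=2e_t(h)/c_t$. If $x\le1$, then
$$\hat\gamma_t(\rho+x,h,a)\ge\gamma_t(\rho,h,a)+e_t(h)\ge\min_{a'}\hat\gamma_t(y,h,a').$$
Hence $\hat\rho\le\rho+x$, and symmetrically $\hat\rho\ge\rho-x$. By (8),
$$|\tilde F_t(\hat\rho\mid h,a)-G_t(y\mid h)|\le\eta_t(h)+Ce_t(h).$$
If $x>1$, the same bound holds after enlarging $C$.

By (7), $\tilde F_t(\hat\rho\mid h,a)$ is the conditional probability that $\hat U_t\le y$. Averaging gives
$$\eta_{t-1}(h)\le\max_aE\{\eta_t(H_t)+Ce_t(H_t)\mid H_{t-1}=h,A_{t-1}=a\}, \tag{13}$$
with an unconditional expectation when $t=1$.

Bound the maximum in (13) by a sum, and apply Minkowski's integral inequality to (12) and (13). By positivity, the conditional expectations in (13) ignore $P$-null sets for almost every $h$. Backward induction from $\eta_T=0$, using (10), gives
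$$\operatorname*{ess\,sup}_h\|e_t(h)\|_\nu\le Cr,\qquad\|\eta_0\|_\nu\le Cr.$$

**Step 3: the quantiles.** By the Dvoretzky–Kiefer–Wolfowitz inequality, the uniform distance on $[-M_0,M_0]$ between $G_0$ and the empirical distribution function of $\hat U_1$ has $L^\nu$ norm at most $\|\eta_0\|_\nu+Cn^{-1/2}$. The density of $G_0$ is bounded below on this interval. Hence $e_0=\sup_\tau|\hat q(\tau)-q(\tau)|$ satisfies $\|e_0\|_\nu\le Cr$. This proves (a).

**Step 4: the regret.** Telescoping (1) gives, for every regime,
$$F^\pi(y)-G_0(y)=\sum_{t=1}^TE^\pi\{F_t(y\mid H_t,A_t)-G_t(y\mid H_t)\}. \tag{14}$$
Since $F^\pi\in\mathcal F$ and both quantiles lie in $[-M_0,M_0]$,
$$cR^{\rm thr}_{q(\tau)}(\pi)\le R^{\rm qu}_\tau(\pi)\le CR^{\rm thr}_{q(\tau)}(\pi). \tag{15}$$

Let $y$ be the target threshold. The action chosen at $h$ minimizes $\hat\gamma_t$ at a threshold within $e_0$ of $y$. It therefore satisfies $\Delta_t(y,h,a)\le\bar e_t(h)$, where $\bar e_t(h)=C\{e_t(h)+e_0\}$.

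By (2), $F_t(y\mid h,a)-G_t(y\mid h)\le C\Delta_t(y,h,a)$. The law of $H_t$ under any regime has density at most $\kappa^{-T}$ with respect to its law under $P$. Consequently,
$$\hat R\le C\sum_{t,a}E\big[\Delta_t(y,H_t,a)\,1\{\Delta_t(y,H_t,a)\le\bar e_t(H_t)\}\big]. \tag{16}$$
The right side is at most $C\sum_tE\bar e_t(H_t)$ for every target. This proves the first claim of (b).

For a fixed target, Fubini's theorem and Markov's inequality give
$$\mathbb E\hat R\le C\sum_{t,a}E\big[\Delta_t\min\{1,(Cr/\Delta_t)^\nu\}\,1_{\Delta_t>0}\big]. \tag{17}$$
After division by $r$, the integrand is bounded and tends pointwise to zero as $r\to0$. Dominated convergence completes (b).

Under A3, split (17) over $\{0<\Delta_t\le r\}$ and $\{2^{j-1}r<\Delta_t\le2^jr\}$, $j\ge1$. This gives
$$\mathbb E\hat R\le C\sum_{j\ge0}(2^jr)^{1+\alpha}2^{-j\nu}\le Cr^{1+\alpha}.$$
With one window, the right side of (12) does not depend on $h$. Each $\bar e_t(h)$ is then bounded by a single variable $\bar e$ with $\|\bar e\|_\nu\le Cr$. Now (16) and A3 give $\sup\hat R\le C\bar e^{\,1+\alpha}$, which completes (c). ∎

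### 4.3 Proof of Theorem 2.5

**Upper bound.** In the linear model, use one window, so that $m=1$ and $b=0$.

In the Hölder model, tile $[0,1]^d$ by cubes of side $\ell\asymp n^{-1/(2\beta+d)}$. A history whose $w$ lies in a given cube is assigned the window defined by the concentric cube of side $3\ell$. The features are the monomials of degree less than $\beta$ in $(w-\text{center})/(2\ell)$. Taylor's theorem gives $b\le C\ell^\beta$, and the support condition gives $m\ge\kappa^2\ell^d$.

The conditional density of the rescaled $W_t$ on a window is therefore bounded. For polynomials of bounded degree with unit coefficient vector, the volume of the subset of $[-1,1]^d$ on which the absolute value is at most $u$ tends to zero uniformly as $u\downarrow0$, by compactness. So the Gram matrices are uniformly positive definite. Thus A2 holds for large $n$, possibly with a smaller $\kappa$.

In both models $r\le C(r_n+\varepsilon)$. Apply Theorem 2.4(c) with $\nu=2+\alpha$.

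**Lower bound: reduction.** It suffices to take $T=1$ and $K=2$. For larger $K$, make arms $1,\dots,K-1$ identical and split their probability equally. For larger $T$, append stages with independent uniform covariates and uniformly randomized treatments that have no effect. These stages have identity blips and exact propensity pilots.

Let $\Phi$ be the logistic distribution function. The pilots are $\hat p=1/2$ and $\hat F=\Phi$. For $|s|\le1/4$, put
$$\Phi_s=\Phi+s\Phi(1-\Phi),\qquad g_s=\Phi^{-1}\circ\Phi_s.$$
Then $|\Phi_s'/\Phi'-1|\le|s|$, and
$$g_s(y)-y=\log\frac{1+s\{1-\Phi(y)\}}{1-s\Phi(y)}.$$
This has the sign of $s$ and magnitude in $[|s|/2,\,2|s|]$.

**Covariates.** Fix $0<\delta\le1/16$, and let $V$ be uniform and independent of $W$. We specify the law of $W$, disjoint blocks $j=1,\dots,J$, a subset $I_j$ of each block, and a shift $z(W)$ that vanishes on every $I_j$.

*Linear model.* The first coordinate of $W$ is 0 with probability $\delta^\alpha/2$, and is otherwise $\pm1$ with equal probabilities. Any other coordinates are independent and uniform. There is one block, the whole space. Let $z(W)$ be the first coordinate and $I_1=\{z=0\}$.

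*Hölder model.* Tile $[0,1]^d$ by cubes of side $\ell=1/\lfloor\delta^{-1/\beta}\rfloor$. Let $W$ be uniform on the union of their concentric cubes of side $\ell/2$. This satisfies the support condition with a constant depending only on $d$. The blocks $I_j$ are $J=\lceil\delta^\alpha\ell^{-d}\rceil$ of these smaller cubes, and $z=0$.

In both cases, using $\alpha\beta\le d$ in the second,
$$\delta^\alpha/2\le\sum_jP(W\in I_j)\le C\delta^\alpha. \tag{18}$$

**Hypotheses.** Let $\sigma\in\{-1,1\}^J$ and $0\le\zeta\le1/8$. Divide $[0,1]$ into $2n^2$ equal bins, and let $\omega=\omega(V)\in\{-1,1\}$ be constant on each bin. On block $j$, set
$$
p(1\mid W,V)=\tfrac12+\sigma_j\omega\zeta,\qquad
F(\cdot\mid W,V,1)=\Phi_{\omega\zeta-2\sigma_j\zeta^2},\qquad
\gamma(y)=g_{-\sigma_j\delta}(y)-z(W),
$$
and $F(\cdot\mid W,V,0)=F(\cdot\mid W,V,1)\circ\gamma^{-1}$. Outside the blocks, $A$ is a fair coin and $Y\sim\Phi$ independently. We check that these laws belong to $\mathcal P(\zeta^2)$.

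- With $x=\gamma^{-1}(y)$, the density in arm 0 is
$$\Phi'(y+z)\,\Phi'_{\omega\zeta-2\sigma_j\zeta^2}(x)\big/\Phi'_{-\sigma_j\delta}(x). \tag{19}$$
All densities are thus within absolute constant factors of $\Phi'$, which gives A1.
- In the linear case the blip is linear in $W$. In the Hölder case, extend $\gamma(y)-y$ from each block by a smooth bump supported in its tile. The Hölder norm is $O(\delta\ell^{-\beta})=O(1)$.
- Nonzero gaps are at least $\delta/2$ on the sets $I_j$ and at least $1/2$ elsewhere. By (18), A3 holds at every $y$.
- The product of pilot errors is at most $2\zeta(\zeta+2\zeta^2)/4\le\zeta^2$.

On $I_j$, arm 1 is better at every threshold if $\sigma_j=1$, and arm 0 is better if $\sigma_j=-1$. By (14)–(15), either regret satisfies
$$R(\pi)\ge c\delta\sum_jP^\pi(W\in I_j,\ A\text{ is the worse arm}). \tag{20}$$

Give $\omega$ independent uniform signs, and let $\bar P_\sigma$ be the resulting mixture law of the sample. Suppose that changing one coordinate of $\sigma$ changes $\bar P_\sigma$ by at most $1/2$ in total variation. At each history in $I_j$, the probabilities of choosing the worse arm under the two signs then sum to at least $1/2$. The law of $(W,V)$ is common to all hypotheses. Averaging (20) over $\sigma$ and $\omega$, and using (18), gives a maximal risk of at least $c\delta^{1+\alpha}$. We verify the total variation bound for two choices of $(\delta,\zeta)$.

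**Sampling error.** Take $\zeta=0$ and $\delta=c'r_n$. By (19), changing $\sigma_j$ changes the law of one observation by at most $C\delta^2P(\text{block }j)$ in squared Hellinger distance. This is $O(\delta^2)$ in the linear model and $O(\delta^{2+d/\beta})$ in the Hölder model. The bound follows for small $c'$.

**Pilot error.** For $\varepsilon>0$, take $\delta=\varepsilon/16=4\zeta^2$. Averaging one observation on block $j$ over its sign $\omega$ gives
$$P(A=1,Y\le y\mid W,V)=\tfrac12\Phi(y),$$
$$P(A=0,Y\le y\mid W,V)=\tfrac12\Phi_{-4\sigma_j\zeta^2}\{\gamma^{-1}(y)\}=\tfrac12\Phi\{y+z(W)\}.$$
Neither depends on $\sigma$. When the $V_i$ occupy distinct bins, their signs are independent, so the conditional law of the whole sample does not depend on $\sigma$. The complementary event has probability at most $1/4$.

The larger of the two resulting lower bounds is at least $c(r_n+\varepsilon)^{1+\alpha}$. ∎

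### 4.4 Proof of Theorem 2.6

As before, take $T=1$, $K=2$ and scalar $W$. Let the cut points be $y_1,\dots,y_J$, and choose $x\in[1/2,1]$ different from all their differences. Choose a smooth compactly supported function $\chi$ that equals 0 near every $y_j$ and 1 near every $y_j\pm x$.

Let $W=0$ with probability $\delta^\alpha/2$, and otherwise let $W=\pm x$ with equal probabilities. For $\sigma=\pm1$, let $A$ be randomized independently of $W$, and set
$$Y=\epsilon+A(\sigma\delta+W),\qquad P(\epsilon\le y)=\Phi\{y+\sigma\delta\chi(y)\},$$
with $\epsilon$ independent of $(W,A)$. The blip is $y-\sigma\delta-W$. For small $\delta$, both laws lie in $\mathcal P(0)$, and
$$
P(Y\le y_j\mid W,A)=
\begin{cases}
\Phi(y_j),&A=0,\\
\Phi(y_j-W),&A=1,\ W=\pm x,\\
\Phi(y_j-\sigma\delta),&A=1,\ W=0.
\end{cases}
$$
The categorized data thus depend on $\sigma$ only when $W=0$. Their squared Hellinger distance per observation is $O(\delta^{2+\alpha})$.

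Take $\delta=c'n^{-1/(2+\alpha)}$ with $c'$ small, so that the two sample laws are within $1/2$ in total variation. Inequality (20) holds with $I_1=\{W=0\}$. It gives a maximal risk of at least $c\delta^{1+\alpha}$. ∎

### 4.5 Proof of Corollary 2.7

Write $q=q(\tau)$ and $\hat\pi=\hat\pi^{\hat q(\tau)}$. Here $r=n^{-1/2}$, so Theorem 2.4(b) and (15) give $F^{\hat\pi}(q)-\tau=o_p(n^{-1/2})$.

Given the training data, the $Z_i(q)$ are independent, identically distributed and bounded by $\kappa^{-T}$, with mean $F^{\hat\pi}(q)-\tau$. The product weight has mean one, so their second moment is at least $\tau_0^2$. The Berry–Esseen theorem and Chebyshev's inequality, applied conditionally, give the limiting coverage.

The maximal inequality used in (10) also gives
$$\sup_y\Big|n_1^{-1}\sum_iZ_i(y)-\{F^{\hat\pi}(y)-\tau\}\Big|=O_p(n^{-1/2}).$$
Hence $\sup_{y\in\mathcal C}|F^{\hat\pi}(y)-F^{\hat\pi}(q)|=O_p(n^{-1/2})$. Since $F^{\hat\pi}\in\mathcal F$, we have $|F^{\hat\pi}(y)-F^{\hat\pi}(q)|\ge c\min(|y-q|,1)$. The bound on the diameter follows. ∎
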